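\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,a4wide}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bs}{\backslash}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Mp}{\operatorname{Mp}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\msqr}{\operatorname{msqr}}
\newcommand{\ari}{\operatorname{ar}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\des}{\mathcal{D}}
\newcommand{\JS}{\mathcal{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fr}{\mathfrak{r}}
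\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fx}{\mathfrak{x}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\psN}{\psi_{\tilde N}}
\newcommand{\ts}{\tilde\sigma}
\newcommand{\tp}{\tilde\pi}
\newcommand{\abs}[1]{\left|{#1}\right|}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\sprod}[2]{\langle#1,#2\rangle}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}{#1}&{#2}\\{#3}&{#4}\end{smallmatrix}\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[A short proof of the formal degree formula]{A short proof of the formal degree formula for odd special orthogonal and metaplectic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ichino, Lapid and Mao expressed the formal degree of a generic square-integrable representation of a $p$-adic odd special
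orthogonal or metaplectic group by a symmetric square $\gamma$-factor. We deduce their formula directly from the local
Rankin--Selberg functional equation, by evaluating it on a single test vector. The argument is uniform in the residual
characteristic and the additive character, and it identifies the local descent at the same time.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $F$ be a finite extension of $\mathbb{Q}_p$ and $\psi$ a non-trivial character of $F$. A semisimple group $H$ over $F$
carries a Haar measure $d_\psi$ determined by $\psi$ (see \cite{HII2}). The \emph{formal degree} of an irreducible
square-integrable representation $\sigma$ of $H$ is the number $\deg\sigma$ such that
\[
 \int_H\abs{\sprod{\sigma(g)v}{v'}}^2\,d_\psi g=\frac{\norm{v}^2\norm{v'}^2}{\deg\sigma},\qquad v,v'\in\sigma.
\]
For the metaplectic double cover $\Mp_n$ of the symplectic group $\Sp_n$ of rank $n$, one integrates over $\Sp_n$.
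Hiraga, Ichino and Ikeda \cite{HII,HII2} conjectured a formula for $\deg\sigma$ in terms of the adjoint $\gamma$-factor.

Let $\Irr_{\msqr}\GL_{2n}$ be the set of parabolically induced representations
\begin{equation}\label{eq: pi}
 \pi=\pi_1\times\dots\times\pi_k
\end{equation}
of $\GL_{2n}$, where the $\pi_a$ are distinct irreducible square-integrable representations with $L(0,\pi_a,\wedge^2)=\infty$.
Each such $\pi$ is the Jiang--Soudry lift of a unique generic square-integrable representation $\sigma$ of the split group
$\SO(2n+1)$. It also has a Ginzburg--Rallis--Soudry descent $\tp$ to $\Mp_n$. The main theorem of Ichino--Lapid--Mao \cite{ILM} is that
\begin{equation}\label{eq: intro}
 (\deg\tp)^{-1}=\abs{2}^n2^k\gamma(1,\pi,\Sym^2,\psi),\qquad (\deg\sigma)^{-1}=2^k\gamma(1,\pi,\Sym^2,\psi).
\end{equation}
Their proof has two large components. One is the Main Identity of Lapid--Mao \cite{LM3}, which concludes a series of papers.
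The other is the irreducibility and square-integrability of $\tp$, obtained from the global descent and a globalization theorem
that uses bounds towards the Ramanujan conjecture. The purpose of this paper is to replace each component by a short local argument.

In \S\ref{s: mp} we state two propositions and deduce the first formula from them (Theorem \ref{thm: Mp}). The two sides of
the functional equation for $\Mp_n\times\GL_{2n}$ at $s=\frac12$ involve two Whittaker functions $A$ and $B$ on $\Mp_n$.
Proposition \ref{prop: spectral} says that $B$ is a $\gamma$-factor times the orthogonal projection of $A$ to a single
square-integrable representation. The formal degree enters through this projection. Proposition \ref{prop: test} evaluates
both sides of this equality at $-I_{2n}$ for one choice of data.

In \S\ref{s: howe} we carry out the evaluation. After conjugation by a suitable diagonal matrix, linear algebra confines
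the integrals to a region in which their phases are bilinear, and one Fourier inversion computes them.

In \S\ref{s: descent} we prove Proposition \ref{prop: spectral}. We expand $B$ by the Plancherel formula for $s<\frac12$ and
count orders of poles as $s\to\frac12$.

In \S\ref{s: so} and \S\ref{s: general} we pass to $\SO(2n+1)$, first for generic representations and then, granting the local
Langlands correspondence, for all of them. These two brief deductions are those of \cite{ILM}.

We take as known the basic theory of the local zeta integrals, the Jiang--Soudry lift, the theta correspondence between
$\Mp_n$ and $\SO(2n+1)$, and the Plancherel formula. All of these also underlie \cite{ILM}, and some have global proofs.
In addition we use the Langlands--Shahidi expression for Plancherel measures, and we quote \cite{CST} to fix a sign.
Each input is stated where it is needed.

Let us indicate how this relates to other work. Beuzart-Plessis proved the conjecture for unitary groups \cite{BP1} and for
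symplectic and even orthogonal groups \cite{BP2}, and noted that the second method adapts to $\SO(2n+1)$. That method rests
on the twisted endoscopic character relations, even for generic representations, and on the exact evaluation of a singular
limit of Plancherel integrals. The idea of taking such a limit comes from these papers, but here an upper bound suffices.
The closest work is the preprint of Lapid--Mao--Morimoto \cite{LMM}, which uses Howe vectors to prove the analogue of the
Main Identity for the descent to symplectic groups. There the evaluation goes by root exchange, after a reduction to $\psi$ of
order zero and with a separate treatment of $p=2$ (\S\S14--16, about forty-five pages). At archimedean places, where formal
degrees are known, that preprint also takes a residue of the functional equation integrated against the Plancherel measure.
Howe vectors go back to Howe and Rodier \cite{Rod}, and Baruch \cite{Bar} used them in zeta integrals. Studying them on the
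Lie algebra is the method of M\oe glin--Waldspurger \cite{MW}. What we add is chiefly Lemmas \ref{lem: support} and
\ref{lem: fourier}, which make root exchange and case distinctions unnecessary, and the local identification of the descent.

\subsection*{Notation}

Put $m=2n$ and $D=n(2n+1)$. Let $\mathcal O$ be the ring of integers of $F$ and $\Mat_r$ the space of $r\times r$ matrices.
For $X\in\Mat_r$, let $\norm X$ be the largest absolute value of an entry and $\breve X$ the reflection of $X$ in the antidiagonal.
Let $X^+$ be the strictly upper triangular part of $X$, and $X^-=X-X^+$. Put $g^*=\breve g^{-1}$ and
$\fs=\{X\in\Mat_m:\breve X=X\}$. If $\fv$ is a space of matrices and $\fr$ a fractional ideal, $\fv(\fr)$ is the set of elements
of $\fv$ with entries in $\fr$. We realize $\Sp_r$ in $\GL_{2r}$ so that its Lie algebra consists of the matrices
$\sm abc{-\breve a}$ with $\breve b=b$ and $\breve c=c$.

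We give $F$ the measure self-dual for $\psi$. The spaces $\fs$ and $\Lie\Sp_n$ have dimension $D$. On both we use the entries
$X_{i,j}$ with $i+j\le m+1$ as coordinates, and the product measure. This induces $d_\psi$ on $\Sp_n$. (The measure denoted $d_\sigma$ in
\cite{ILM} is $\deg\sigma\cdot d_\psi$.) Representations of $\Mp_n$ are genuine. We write $\gamma$ for analytic (Rankin--Selberg or
Langlands--Shahidi) factors and $\gamma^{\ari}$ for Artin factors, and we often omit $\psi$ from them.

\section{Metaplectic groups}\label{s: mp}

Let $G'=\Sp_n$ and $\tilde G=\Mp_n$, with the standard section $g\mapsto\tilde g$. Let $B'=T'N'$ and $\bar B'$ be the upper and lower
triangular Borel subgroups of $G'$, and $K'=\Sp_n(\mathcal O)$. We view $N'$ as a subgroup of $\tilde G$ and set
\[
 \psN(u)=\psi(u_{1,2}+\dots+u_{n-1,n}-\tfrac12u_{n,n+1}),\qquad u\in N'.
\]
For representations of $\tilde G$, \emph{generic} means $\psN^{-1}$-generic. We fix $\pi$ as in \eqref{eq: pi}. It is tempered
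with trivial central character, and the $\pi_a$ are self-dual.

\subsection{The functional equation}

Let $G=\Sp_m$, and let $P$ be its Siegel parabolic subgroup, with unipotent radical $U$. For $g\in\GL_m$ and $x\in\fs$ put
$\varrho(g)=\diag(g,g^*)$, $\ell(x)=\sm1x01$ and $\bar\ell(x)=\sm10x1$. Let $\mathcal W(\pi)$ be the Whittaker model of $\pi$ for the character
\begin{equation}\label{eq: char}
 u\mapsto\psi(u_{1,2}+\dots+u_{m-1,m}).
\end{equation}
Let $I(s)$ be the space of smooth functions $f$ on $U\bs G$ such that $g\mapsto\abs{\det g}^{-s-n-\frac12}f(\varrho(g)g_1)$ lies
in $\mathcal W(\pi)$ for all $g_1\in G$. We write $f_s\in I(s)$ for a family whose restriction to $\Sp_m(\mathcal O)$ is
independent of $s$. The intertwining operator $M(s):I(s)\to I(-s)$ is
\[
 M(s)f(g)=\int_{\fs}f\bigl(\varrho(\ft)w\ell(x)g\bigr)\,dx,\qquad \ft=\diag(1,-1,\dots,1,-1),\quad w=\sm0{I_m}{-I_m}0.
\]
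It converges absolutely for $\Re s>0$.

Let $\omega$ be the Weil representation of $\tilde G$ on $\mathcal S(F^n)$ attached to $\psi^{-1}$. Put $\xi=(0,\dots,0,1)\in F^n$ and
\[
 \fx=\left\{\sm{x_1}{x_2}0{\breve x_1}\in\fs : x_1,x_2\in\Mat_n\right\},\qquad
 \eta\sm abcd=\left(\begin{smallmatrix}a&&b\\&I_m&\\c&&d\end{smallmatrix}\right)\in G.
\]
For $x\in\fx$ let $\underline x$ be the last row of $x_1$. For $f\in I(s)$ and $\Phi\in\mathcal S(F^n)$ define a genuine function by
\begin{equation}\label{eq: A}
 A(f,\Phi)(\tilde g)=\int_{\fx}f(\bar\ell(x)\eta(g))\,\psi(\tfrac12x_{n,n+1})\,(\omega(\tilde g)\Phi)(\xi-\underline x)\,dx.
\end{equation}
This is the transform $A^\psi$ of \cite{LM2,ILM} written in coordinates, after translating $f$ on the right by the Weyl element
called $\gamma$ there. The translation commutes with $M(s)$.

We use the following properties from \cite[\S4]{LM2} (see Lemmas 4.5 and 4.6 there). The integrand in \eqref{eq: A} is compactly
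supported, and $A(f_s,\Phi)$ is entire in $s$ and left $(N',\psN)$-equivariant. As $\pi$ is tempered, for $\Re s>-\frac12$ there is
$\nu>0$ such that, locally uniformly in $s$,
\begin{equation}\label{eq: decay}
 \abs{A(f_s,\Phi)(\tilde t\tilde\kappa)}\ll\delta_{B'}(t)^{\frac12}\abs{t_1\cdots t_n}^{\nu},\qquad
 t=\diag(t_1,\dots,t_m)\in T',\ \kappa\in K'.
\end{equation}

Let $\ts$ be an irreducible generic representation of $\tilde G$, and let $\tilde W$ lie in its Whittaker model. The integral
$J(\tilde W,f_s,\Phi)=\int_{N'\bs G'}\tilde W\cdot A(f_s,\Phi)$ converges for $\Re s\gg0$. It is rational in $q^{-s}$, where $q$ is the
order of the residue field, and it is non-zero for some data \cite{GRS1}. It satisfies
\begin{equation}\label{eq: fe}
\begin{gathered}
 J(\tilde W,M(s)f_s,\Phi)=\Gamma(s,\ts)\,J(\tilde W,f_s,\Phi),\\
 \Gamma(s,\ts)=\abs2^{2ns}\frac{\gamma(s+\frac12,\ts\times\pi)}{\gamma(s,\pi)\gamma(2s,\pi,\wedge^2)}.
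\end{gathered}
\end{equation}
This equation defines $\gamma(s,\ts\times\pi)$. By Kaplan \cite{Kap}, this factor is multiplicative and coincides with the
Langlands--Shahidi factor of Szpruch \cite{Sz2}. The \emph{descent} $\des_\psi(\pi)$ of \cite{GRS2} is the representation of
$\tilde G$ on the span of the functions $A(M(\frac12)f,\Phi)$, $f\in I(\frac12)$.

\subsection{Tempered representations}\label{ss: temp}

We recall three facts, valid in every rank. Representations of general linear groups are made genuine by the Weil factor
$\gamma_\psi$, and the theta correspondence is normalized as in \cite{MR,ILM}. We write $\mu$ for Harish-Chandra's $\mu$-function.

\smallskip
(a) (Jiang--Soudry \cite{JS1,JS2}.) There is a bijection $\JS$ from the irreducible generic square-integrable representations of
$\SO(2n+1)$ onto $\Irr_{\msqr}\GL_{2n}$ such that $\gamma(s,\sigma\times\tau)=\gamma(s,\JS(\sigma)\times\tau)$ for all irreducible
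generic representations $\tau$ of general linear groups.

\smallskip
(b) (Gan--Savin \cite[\S\S8--10]{GS}, with Howe duality \cite{GT}.) The theta correspondence $\theta$ is a bijection from the
irreducible generic tempered representations of $\SO(2n+1)$ onto those of $\tilde G$. It preserves square-integrability, and
$\mu(s,\tau\otimes\theta(\sigma))=\mu(s,\tau\otimes\sigma)$. If $\sigma\subset\Ind(\tau_1\otimes\dots\otimes\tau_l\otimes\sigma_0)$ with
square-integrable $\tau_j$ and $\sigma_0$, then $\theta(\sigma)\subset\Ind(\tau_1\otimes\dots\otimes\tau_l\otimes\theta(\sigma_0))$.
(As to genericity: the Whittaker coinvariants of the Weil representation on the orthogonal side are compactly induced from
$\psN^{-1}$ \cite[Proposition 2.1]{MR}. So a tempered $\ts$ is generic if and only if its full theta lift is, and this lift is
irreducible or zero.)

\smallskip
(c) (Shahidi \cite[\S3]{Sh}, Szpruch \cite{Sz2}.) For generic tempered data and $y\in\R$,
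\[
 \mu(\ii y,\tau\otimes\sigma)=c\abs{\gamma(\ii y,\sigma\times\tau)\gamma(2\ii y,\tau,\Sym^2)}^2,\qquad
 \mu(\ii y,\tau\otimes\ts)=c_\tau(y)\abs{\gamma(\ii y,\ts\times\tau)}^2,
\]
where $c>0$ and $c_\tau(y)$ do not depend on $\sigma$ and $\ts$. Both formulas express $\mu$ as the squared absolute value of a local coefficient.

\smallskip
For $\ts=\theta(\sigma)$ with $\sigma$ as in (b), put
\[
 \Pi(\ts)=\tau_1\times\dots\times\tau_l\times\JS(\sigma_0)\times\tau_l^\vee\times\dots\times\tau_1^\vee.
\]
By multiplicativity, $\gamma(s,\sigma\times\tau)=\gamma(s,\Pi(\ts)\times\tau)$.

\begin{lemma}\label{lem: gamma}
If $\ts$ is generic and tempered, then $\gamma(s,\ts\times\pi)=\pm\gamma(s,\Pi(\ts)\times\pi)$.
\end{lemma}

\begin{proof}
Let $R(s)$ be the quotient of the two factors. Since $M(-s)M(s)$ is a scalar, two applications of \eqref{eq: fe} show that
$\gamma(s,\ts\times\pi)\gamma(1-s,\ts\times\pi)$ does not depend on $\ts$. The corresponding product for $\Pi(\ts)\times\pi$ is $1$.
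So $R(s)R(1-s)$ does not depend on $\ts$. By (b) and (c), neither does $\abs{R(\ii y)}$. For $\ts$ in the unitary principal series,
$R=1$ by multiplicativity. Hence, for every $\ts$,
\[
 R(s)R(1-s)=1,\qquad R(s)\overline{R(-\bar s)}=1.
\]
These give $R(s+1)=\overline{R(\bar s)}$, and so $R(s+2)=R(s)$. A rational function of $q^{-s}$ with this property is constant, and then $R^2=1$.
\end{proof}

From now on let $\tp=\theta(\JS^{-1}(\pi))$. It is irreducible, generic and square-integrable, and $\Pi(\tp)=\pi$. In the factorization
$\gamma(s,\pi\times\pi)=\gamma(s,\pi,\Sym^2)\gamma(s,\pi,\wedge^2)$, the left-hand side and the last factor both have a pole of order
$k$ at $s=1$. Thus $\gamma(s+\frac12,\pi,\wedge^2)/\gamma(2s,\pi,\wedge^2)$ tends to $2^k$ as $s\to\frac12$. As
$\abs{\gamma(\frac12,\pi)}=1$, the lemma gives
\begin{equation}\label{eq: Gamma}
 \abs{\Gamma(\tfrac12,\tp)}=\abs2^n2^k\abs{\gamma(1,\pi,\Sym^2)}.
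\end{equation}

\subsection{The formal degree}

Let $\ts$ be irreducible and tempered, and let $v,v'\in\ts$. The integral of $\sprod{\ts(u)v}{v'}\psN(u)$ over a large compact open
subgroup of $N'$ does not depend on the subgroup. This is the stable integral of \cite{LM1}; see Lemma \ref{lem: stable} below.
It defines a positive semi-definite Hermitian form, since the average of $\psN(u)\ts(u)$ over a compact subgroup is an orthogonal projection.
By uniqueness of Whittaker functionals \cite{Sz1},
\begin{equation}\label{eq: lambda}
 \int_{N'}^{\mathrm{st}}\sprod{\ts(u)v}{v'}\psN(u)\,du=\lambda(v)\overline{\lambda(v')}
\end{equation}
for some $(N',\psN^{-1})$-equivariant functional $\lambda=\lambda_{\ts}$, possibly zero. Put $W_v(g)=\lambda(\ts(g)v)$.
Given a smooth genuine left $(N',\psN)$-equivariant function $A$ that obeys the bound \eqref{eq: decay}, define $\hat A(\ts)\in\ts$ by
\begin{equation}\label{eq: hat}
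 \sprod v{\hat A(\ts)}=\int_{N'\bs G'}W_v\cdot A,\qquad v\in\ts.
\end{equation}
The integral converges absolutely, by \eqref{eq: Wbound} below.

The next two propositions are proved in \S\ref{s: descent} and \S\ref{s: howe} respectively. In both, $f\in I(\frac12)$ and we write
\[
 A=A(f,\Phi),\qquad B=A(M(\tfrac12)f,\Phi),\qquad z=-I_m\in G'.
\]

\begin{proposition}\label{prop: spectral}
For all $f$ and $\Phi$ we have $B=\deg\tp\cdot\Gamma(\frac12,\tp)\cdot\overline{W_{\hat A(\tp)}}$.
\end{proposition}

\begin{proposition}\label{prop: test}
There exist $f$ and $\Phi$ such that $B(\tilde z)\ne0$. If $\lambda_{\tp}\ne0$, they can be chosen so that in addition
$\abs{B(\tilde z)}=|\lambda_{\tp}(\hat A(\tp))|$.
\end{proposition}

\begin{theorem}\label{thm: Mp}
Let $\pi\in\Irr_{\msqr}\GL_{2n}$ be as in \eqref{eq: pi}. Then $\des_{\psi^{-1}}(\pi)$ is the irreducible generic square-integrable
representation $\tp=\theta(\JS^{-1}(\pi))$, and
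\[
 (\deg\tp)^{-1}=\abs2^n2^k\gamma(1,\pi,\Sym^2,\psi)=\abs2^n2^k\gamma^{\ari}(1,\pi,\Sym^2,\psi).
\]
\end{theorem}

\begin{proof}
Some $B$ is non-zero, so Proposition \ref{prop: spectral} shows that $\lambda_{\tp}\ne0$ and that $\des_\psi(\pi)$ is the complex
conjugate of the Whittaker model of $\tp$. Since $\bar\pi\simeq\pi$, complex conjugation carries $\des_\psi(\pi)$ to
$\des_{\psi^{-1}}(\pi)$. This proves the first assertion.

Now evaluate Proposition \ref{prop: spectral} at $\tilde z$, with the data of Proposition \ref{prop: test}. The central element
$\tilde z$ acts on $\tp$ by a scalar of absolute value $1$, so
\[
 \deg\tp\cdot\abs{\Gamma(\tfrac12,\tp)}=1.
\]
By \eqref{eq: Gamma}, it only remains to remove the absolute value. We have $\gamma(s,\pi,\Sym^2)=\gamma^{\ari}(s,\pi,\Sym^2)$ by
\cite{CST}, and $\gamma^{\ari}(1,\pi,\Sym^2)>0$ by \cite[(36) and \S8.6]{GR}.
\end{proof}

By (a) and (b), every irreducible generic square-integrable representation of $\Mp_n$ is of the form $\tp$ for a unique $\pi$.

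\section{Howe vectors}\label{s: howe}

\subsection{Rescaling}

In this section $h\in F^*$ is small, in a way that may depend on all previously fixed data. The word ``bounded'' and the symbol $O(\cdot)$ refer to
bounds independent of $h$. Put
\[
 t_h=\diag(h^{1-m},h^{3-m},\dots,h^{m-1})\in T',\qquad X_h=h\,t_hXt_h^{-1},\qquad g^\flat=t_h^{-1}gt_h.
\]
Thus $(X_h)_{i,j}=h^{1+2(i-j)}X_{i,j}$. For matrices of size $2m$ we use the same notation, with $\varrho(t_h)=\diag(t_h,t_h)$ in place
of $t_h$. On $\fs$ and on $\Lie G'$, the map $X\mapsto X_h$ multiplies the measure by $\abs h^D$. We have
\begin{equation}\label{eq: product}
 (1+X_h)(1+X'_h)=1+(X+X'+hXX')_h.
\end{equation}
Hence, for bounded $X\in\Mat_m$,
\begin{equation}\label{eq: LU}
 1+X_h=(1+Z_h)b,\qquad Z=X^+-h(X^+X^-)^++O(h^2),
\end{equation}
where $Z$ is strictly upper triangular, and $b$ is lower triangular and tends to $1$ as $h\to0$.

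For a fixed fractional ideal $\fr$, the group $G'\cap(1+\Mat_m(\fr)_h)$ is the conjugate by $t_h$ of a small congruence subgroup.
We lift it to $\tilde G$ by conjugating the splitting that $\tilde G$ has near the identity. The lift agrees with the given one on
$N'$, and with the splitting near the identity on $\bar B'$. Indeed, splittings over unipotent groups are unique, and
diagonal elements near $1$ are squares.

Fix a fractional ideal $\fa$ such that $\psi$ is trivial on $\frac12\fa^2$. For $H=\GL_m$, $G'$ or $G$, let $K_H$ be the group of
elements $1+X_h\in H$ such that $X$ has entries in $\fa$. As a conjugate of a principal congruence subgroup by a diagonal matrix, it has the
usual Iwahori factorizations. By \eqref{eq: product}, the following are characters of the groups $K_H$:
\begin{align*}
 \chi_{\GL_m}(\kappa)&=\psi(\kappa_{1,2}+\dots+\kappa_{m-1,m}),\\
 \chi_{G'}(\kappa)&=\psi(\kappa_{1,2}+\dots+\kappa_{n-1,n}-\tfrac12\kappa_{n,n+1}),\\
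 \chi_G(\kappa)&=\psi(\kappa_{1,2}+\dots+\kappa_{m-1,m}-\tfrac12\kappa_{m+n,n+1}).
\end{align*}
On $\Lie H$ put $(X,Z)=\tr XZ$ if $H=\GL_m$, and $(X,Z)=\frac12\tr XZ$ otherwise. Since
$\exp Z_h=1+(Z+\frac h2Z^2+O(h^2))_h$, we have
\begin{equation}\label{eq: linear}
 \chi_H(\exp Z_h)=\psi\bigl(h^{-1}(Y_H,Z)\bigr),\qquad Z\in(\Lie H)(2\fa).
\end{equation}
Here, in terms of the matrix units $E_{i,j}\in\Mat_m$,
\[
 Y_{\GL_m}=Y=\sum_{i<m}E_{i+1,i},\qquad Y_{G'}=\sum_{i<n}E_{i+1,i}-\sum_{n\le i<m}E_{i+1,i},\qquad Y_G=\sm Y{-E_{n+1,n}}0{-Y}.
\]

\subsection{Supports}

We will use duality in $\Lie H$ with respect to $\psi((X,Z))$: the annihilator of the intersection of a lattice with a lattice or a
subspace is the sum of the two annihilators.

\begin{lemma}\label{lem: stable}
There is a fractional ideal $\fr_0$ with the following property for all small $h$. If $v,v'$ are vectors of a unitary representation
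$\ts$ of $\tilde G$ which are fixed by $K_{G'}\cap\bar B'$, then $\int_{N_1}\sprod{\ts(u)v}{v'}\psN(u)\,du$ has the same value for all
compact open subgroups $N_1$ of $N'$ containing $N'\cap(1+\Mat_m(\fr_0)_h)$.
\end{lemma}

\begin{proof}
We take $\fr_0\supset\fa$. Averaging $v$ and $v'$ against $\psN$ over $K_{G'}\cap N'$ does not change the integrals. By the Iwahori
factorization, it turns both into $(K_{G'},\chi_{G'}^{-1})$-eigenvectors. Suppose that then $\sprod{\ts(u)v}{v'}\ne0$ with $u\in N'$.
It follows that $\chi_{G'}(\kappa)=\pm\chi_{G'}(u\kappa u^{-1})$ on $K_{G'}\cap u^{-1}K_{G'}u$, where the sign comes from the cover.
Square this relation and apply \eqref{eq: linear}. Writing $g=u^\flat$ and $\Lambda=(\Lie G')(4\fa)$, we find that
$h^{-1}(Y_{G'}-g^{-1}Y_{G'}g)$ annihilates $\Lambda\cap g^{-1}\Lambda g$. By duality,
\[
 g\,(Y_{G'}+O(h))=(Y_{G'}+O(h))\,g,\qquad\text{so that}\qquad\norm{[Y_{G'},g-1]}\ll\abs h\norm g.
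\]
The centralizer of $Y_{G'}$ in $\Mat_m$ is $F[Y_{G'}]$, which contains no non-zero strictly upper triangular matrix. Hence
$\norm{g-1}\ll\abs h\norm g$, and so $g=1+O(h)$.
\end{proof}

Put $\zeta=\diag(-I_n,I_n)$ and $\fe=(-1)^{n+1}\ft\zeta$. The diagonal entries $\fe_i$ of $\fe$ are alternating signs, except
that $\fe_n=\fe_{n+1}=-1$. In particular $\fe\in\fx$.

\begin{lemma}\label{lem: support}
Let $H=\GL_m$ or $G$. Let $\varphi$ be a function on $H$ which transforms on the left under the upper unitriangular group by
\eqref{eq: char}, and on the right under $K_H$ by $\chi_H$.
\begin{enumerate}
\item If $H=\GL_m$, $a\in\GL_n$ and $\varphi(\diag(a,I_n))\ne0$, then $\diag(a,I_n)=\diag(u,I_n)(1+X_h)$ with $u$ upper unitriangular
and $X$ lower triangular and bounded.
\item If $H=G$, $x\in\fx$ and $\varphi(\varrho(\zeta)\bar\ell(x))\ne0$, then $x=2\fe+X_h$ with $X$ bounded.
\end{enumerate}
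\end{lemma}

\begin{proof}
Let $\mathfrak n$ be the strictly upper triangular part of $\Lie H$. Put $Y_0=Y$ in case (1) and $Y_0=\diag(Y,-Y)$ in case (2).
Suppose that $\varphi(g_1)\ne0$, and let $g=g_1^\flat$. For $Z\in(\Lie H)(2\fa)\cap g^{-1}\mathfrak ng$, evaluate $\varphi$ on both sides of
$g_1\exp Z_h=\exp((gZg^{-1})_h)g_1$. This shows that $h^{-1}(Y_H-g^{-1}Y_0g)$ annihilates all such $Z$. By duality, there is a matrix $T$ with
\begin{equation}\label{eq: T}
 T=Y_H+O(h),\qquad gTg^{-1}-Y_0\ \text{ upper triangular}.
\end{equation}
Let $e_1,\dots,e_m$ be the standard basis of $F^m$.

(1) Let $r_1,\dots,r_m$ be the rows of $g$, so that $r_m=e_m$. By \eqref{eq: T}, $r_{i-1}\equiv r_iT$ modulo the span of
$r_i,\dots,r_m$. Thus, up to an upper unitriangular factor on the left, $g$ is the matrix with rows $e_mT^{m-i}=e_i+O(h)$.
By \eqref{eq: LU}, $\diag(a,I_n)$ is an upper unitriangular matrix times $1+X_h$, with $X$ lower triangular and bounded.
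Such a factorization is unique, so both factors are of the form $\diag(*,I_n)$.

(2) The first $m$ columns of $g^{-1}$ are $c_i=\zeta_{i,i}\,(e_i,-x^\flat e_i)\in F^m\oplus F^m$. By \eqref{eq: T},
\begin{equation}\label{eq: cyclic}
 T^jc_1\in c_{j+1}+Fc_1+\dots+Fc_j,\qquad 0\le j<m.
\end{equation}
So for $1\le j\le n$, the $(n+1)$-st coordinate of $T^jc_1$ is $\delta_{j,n}$. On the other hand, $c_1=(-e_1,y)$ where $y=x^\flat e_1$
lies in $Fe_1+\dots+Fe_n$, because $x\in\fx$. The $(n+1)$-st coordinate of $Y_G^jc_1$ is $-\delta_{j,n}+(-1)^jy_{n+1-j}$. Therefore
\[
 \abs{(-1)^jy_{n+1-j}-2\delta_{j,n}}\ll\abs h\max(1,\norm y),\qquad 1\le j\le n,
\]
which forces $y=2\fe_1e_1+O(h)$.

Put $c_i^0=\zeta_{i,i}\,(e_i,-2\fe_ie_i)$. We have just shown that $c_1=c_1^0+O(h)$, and one checks that $Y_Gc_i^0=c_{i+1}^0$ for $i<m$. Hence
$T^jc_1=c_{j+1}^0+O(h)$ for $0\le j<m$. By \eqref{eq: cyclic} these vectors span the graph of $-x^\flat$, while the $c_i^0$ are a basis of the
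graph of $-2\fe$. So $x^\flat=2\fe+O(h)$.
\end{proof}

\subsection{A Fourier integral}

Let $\fv$ be $\fs$ or $\Lie G'$, and write $\fv=\fv^+\oplus\fv^-$ according to $X=X^++X^-$. For $Z\in\fv^+$ and $X\in\fv^-$ put
\[
 \beta(Z,X)=\tr ZXY\quad\text{if }\fv=\fs,\qquad\beta(Z,X)=\tfrac12\tr Y_{G'}[X,Z]\quad\text{if }\fv=\Lie G'.
\]

\begin{lemma}\label{lem: fourier}
Let $\fc$ be a fractional ideal. Let $\Lambda\subset\fv^-$ be a lattice which contains $\fv^-(\fc)$ and whose elements have their antidiagonal
entries in $\fc$. If $\fr$ is a fractional ideal whose annihilator $\fr^\perp$ lies in $\fc$, then
\[
 \int_{\fv^+(\fr)}\int_\Lambda\psi(-\beta(Z,X))\,dX\,dZ=\vol(\fc)^n.
\]
\end{lemma}

\begin{proof}
Write $\beta(Z,X)=\sum Z_{i,j}\beta_{i,j}(X)$, summed over $i<j$ with $i+j\le m+1$. In both cases, the symmetry about the antidiagonal gives
\[
 \beta_{i,j}(X)=\begin{cases}\pm X_{j-1,i}\pm X_{j,i+1}&\text{if }i+j\le m,\\ \pm X_{j-1,i}&\text{if }i+j=m+1.\end{cases}
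\]
(For $\Lie G'$ and $i+j=m+1$ one has $[Y_{G'},X]_{j,i}=-2X_{j-1,i}$, which absorbs the factor $\frac12$.) The entries $X_{j-1,i}$ run exactly once
through the coordinates of $\fv^-$ off the antidiagonal. So the $\beta_{i,j}$ and the $n$ antidiagonal coordinates form a new coordinate
system on $\fv^-$, and the change of coordinates is integral and triangular with signs on the diagonal.
The integral over $Z$ gives $\vol(\fr)^{\dim\fv^+}$ times the volume of the set of $X\in\Lambda$ with all $\beta_{i,j}(X)\in\fr^\perp$.
By the hypotheses, this set is $(\fr^\perp)^{\dim\fv^+}\times\fc^n$ in the new coordinates. Finally, $\vol(\fr)\vol(\fr^\perp)=1$.
\end{proof}

\subsection{Proof of Proposition \ref{prop: test}}

Fix $\Phi$ with $\Phi(\xi)=1$ and $W_0\in\mathcal W(\pi)$ with $W_0(1)=1$. Let $W$ be the average of $\chi_{\GL_m}(u)^{-1}\pi(u)W_0$ over
the upper unitriangular $u\in K_{\GL_m}$. The lower triangular part of $K_{\GL_m}$ fixes $W_0$, so $W$ is a
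$(K_{\GL_m},\chi_{\GL_m})$-eigenvector. This is the Howe vector.

For bounded $X$, \eqref{eq: LU} gives $W_0(1+X_h)=\psi(\tr Y(h^{-1}X-X^+X^-))$. By \eqref{eq: product}, the term of the average with $u=1+Z_h$
takes at $1+X_h$ the value $W_0(1+X_h)\psi(\tr Y[X^-,Z])$. Hence
\begin{equation}\label{eq: W}
 W(1+X_h)=\psi\bigl(\tr Y(h^{-1}X-X^+X^-)\bigr)\,\mathbf 1_L(X^-).
\end{equation}
Here $L$ is the $\mathcal O$-module of lower triangular $X$ such that $\psi(\tr Y[X,Z])=1$ for all strictly upper triangular $Z\in\Mat_m(\fa)$.
It is independent of $h$ and contains every lower triangular matrix with entries in $\frac12\fa$.

Let $f\in I(\frac12)$ be the $(K_G,\chi_G)$-eigenvector supported on $PK_G$ with $f(\varrho(g))=\abs{\det g}^{n+1}W(g)$. Explicitly, for $u\in U$,
\begin{equation}\label{eq: f}
 f(u\varrho(g)\bar\ell(y))=\abs{\det g}^{n+1}W(g)\phi(y),\qquad\phi(y)=\psi(-\tfrac12y_{n,n+1})\mathbf 1_{\fs(\fa)_h}(y).
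\end{equation}
Put $V=\vol(\fx(\fa)_h)$. We show that both $B(\tilde z)$ and $\lambda_{\tp}(\hat A(\tp))$ have absolute value $V\abs h^D\vol(\fa)^n$.

\subsubsection*{The value $B(\tilde z)$}

We have $\eta(z)=\varrho(\zeta)$ and $\omega(\tilde z)\Phi=c\,\Phi(-\,\cdot\,)$ with $\abs c=1$. Moving $\varrho(\zeta)$ past $\bar\ell(x)$
changes the sign of $x_1$, so
\[
 B(\tilde z)=c\int_{\fx}M(\tfrac12)f(\varrho(\zeta)\bar\ell(x))\,\psi(\tfrac12x_{n,n+1})\,\Phi(-\xi-\underline x)\,dx.
\]
By Lemma \ref{lem: support}(2) we may restrict $x$ to $2\fe+\fx(2\fr)_h$, where $\fr$ is a fixed large fractional ideal. On this set
$\underline x=-2\xi+O(h)$, so the last factor is $1$.

For invertible $y\in\fs$ we have $w\ell(y^{-1})\in U\varrho(-y)\bar\ell(y)$ and $d(y^{-1})=\abs{\det y}^{-2n-1}dy$. Also
$w\varrho(\zeta)=\varrho(-\zeta)w$. Therefore
\[
 M(\tfrac12)f(\varrho(\zeta)\bar\ell(x))=\int_{\fs}W(\ft\zeta y)\abs{\det y}^{-n}\phi(x+y)\,dy.
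\]
Substitute $y=-2(\fe+S_h)$ and integrate first over $x$. The integral of $\phi(x+y)\psi(\frac12x_{n,n+1})$ is $V\psi(h^{-1}S_{n,n+1})$ if
$S\in\fx(\fr)+\fs(\frac12\fa)$, and $0$ otherwise. For such $S$,
\[
 \abs{\det y}^{-n}dy=\abs2^{D-2n^2}\abs h^D\,dS=\abs2^n\abs h^D\,dS,\qquad W(\ft\zeta y)=W(1+(\fe S)_h),
\]
the latter because $\pi$ has trivial central character. In $\tr Y\fe S=\sum_i\fe_iS_{i,i+1}$ the terms $i$ and $m-i$ cancel for $i\ne n$, which
leaves $-S_{n,n+1}$. So when we insert \eqref{eq: W}, the terms of order $h^{-1}$ in the phase cancel. What remains is
$-\tr Y\fe S^+\fe S^-=-\beta(Z,X)$, with $Z=\fe S^+\fe$ and $X=S^-$.

Here $Z$ runs over $\fs^+(\fr)$, and $X$ over the lattice of lower triangular elements of $\fx(\fr)+\fs(\frac12\fa)$ with $\fe X\in L$.
Lemma \ref{lem: fourier} applies with $\fc=\frac12\fa$, and gives
\[
 B(\tilde z)=cV\abs2^n\abs h^D\vol(\tfrac12\fa)^n=cV\abs h^D\vol(\fa)^n.
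\]

\subsubsection*{The function $A$}

If $g=\sm{*}{*}{*}d\in G'$ and $x\in\fx$, the lower right $m\times m$ block of $\bar\ell(x)\eta(g)$ is $\sm{I_n}*0d$. So $A(\tilde g)=0$ unless
$d$ is invertible. Modulo $N'$ we may thus assume that $g=\diag(a,a^*)\sm10y1$. By \eqref{eq: f},
\[
 f(\bar\ell(x)\eta(g))=\abs{\det a}^{n+1}W(\diag(a,I_n))\,\phi\sm{x_1a}{x_2}y{\breve a\breve x_1}.
\]
In view of Lemma \ref{lem: support}(1) and the support of $\phi$, we may further assume that $g\in\bar B'$ and that
$\sm{a-1}0y*=X_h$ for a bounded $X=\sm{X_1}0{X_2}{-\breve X_1}\in\Lie\bar B'$. Write $g=b(X)$; then $b(X)=1+(X+O(h))_h$.

Such a $g$ fixes $\Phi$, and $x_1\mapsto x_1a$ preserves $\fx(\fa)_h$. On that lattice $\underline x=O(h)$, and the character in $\phi$ cancels the one in
\eqref{eq: A}. So \eqref{eq: W} gives
\begin{equation}\label{eq: Avalue}
 A(b(X))=V\mathbf 1_\Lambda(X),\qquad\Lambda=\{X:\diag(X_1,0)\in L,\ X_2\in\Mat_n(\fa)\}.
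\end{equation}
The module $\Lambda$ is independent of $h$, so it is bounded by Lemma \ref{lem: support}(1). Note also that $K_{G'}\cap\bar B'$ fixes $\Phi$ and,
through $\eta$, fixes $f$. Hence it fixes $A$ and $\hat A(\tp)$.

\subsubsection*{The value $\lambda_{\tp}(\hat A(\tp))$}

Fix $v\in\tp$ with $\lambda(v)=1$, before choosing $h$. Let $\fv=\Lie G'$, and let $\fr$ be a fixed large fractional ideal. By
\eqref{eq: lambda}, Lemma \ref{lem: stable}, \eqref{eq: hat} and \eqref{eq: Avalue},
\[
 \overline{\lambda(\hat A(\tp))}=V\abs h^D\int_{\fv^+(\fr)}\int_\Lambda W_v\bigl(\exp(-Z_h)\,b(X)\exp Z_h\bigr)\,dX\,dZ.
\]
The argument of $W_v$ has the form $1+X'_h$, where $X'$ is bounded and $X'^+=h[X,Z]^++O(h^2)$. By \eqref{eq: LU}, the integrand is
$\psi(-\beta(Z,X))$. Lemma \ref{lem: fourier} applies with $\fc=\fa$, and the result is $V\abs h^D\vol(\fa)^n$. This proves
Proposition \ref{prop: test}.\qed

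\section{The descent}\label{s: descent}

We now prove Proposition \ref{prop: spectral}. Let $K_0$ be a small compact open subgroup of $\tilde G$, normalized by the preimage of $K'$,
which fixes on the right all the functions under consideration.

We use Harish-Chandra's Plancherel formula \cite{Wal}, which was extended to covering groups by Li \cite{Li}. For genuine
$\varphi_1,\varphi_2\in C_c^\infty(\tilde G)$ it reads
\[
 \int_{G'}\varphi_1\overline{\varphi_2}=\int\tr\bigl(\ts(\varphi_1)\ts(\varphi_2)^*\bigr)\,d\ts,
\]
where $d\ts$ is a measure on the tempered dual and a square-integrable $\ts$ has mass $\deg\ts$. The representations with $K_0$-fixed vectors lie in
finitely many compact families
\begin{equation}\label{eq: family}
 \ts_y=\Ind(\tau_1\abs{\det}^{\ii y_1}\otimes\dots\otimes\tau_l\abs{\det}^{\ii y_l}\otimes\ts_0),\qquad y\in\R^l,
\end{equation}
with square-integrable $\tau_j$ and $\ts_0$. On each family, $\ts_y$ is irreducible for almost all $y$, and $d\ts$ is $dy$ times a constant
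times the product of the rank one $\mu$-functions. These are smooth and non-negative. All spectral integrals below are over these families.

\begin{lemma}\label{lem: parseval}
Let $A$ and $C$ be genuine, left $(N',\psN)$-equivariant and right $K_0$-invariant functions. Assume that $A$ obeys the bound
\eqref{eq: decay} and that $C$ has compact support modulo $N'$. Then $\norm{\hat A(\ts)}$ is bounded in terms of $K_0$ and the constants in
\eqref{eq: decay}, and
\[
 \int_{N'\bs G'}A\overline C=\int\sprod{\hat C(\ts)}{\hat A(\ts)}\,d\ts.
\]
\end{lemma}

\begin{proof}
This is the Whittaker--Plancherel formula, and we derive it as in \cite[\S6.3]{SV}. Suppose first that $A$ has compact support modulo $N'$. Write
$A=\int_{N'}\varphi_1(u\,\cdot\,)\psN(u)^{-1}du$ with $\varphi_1\in C_c^\infty(\tilde G/K_0)$ genuine, and write $C$ likewise in terms of $\varphi_2$.
Then $\sprod v{\hat A(\ts)}=\lambda(\ts(\varphi_1)v)$. For every large compact open subgroup $N_1$ of $N'$,
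\begin{align*}
 \int_{N'\bs G'}A\overline C&=\int_{N_1}\int_{G'}\varphi_1(u^{-1}\tilde g)\overline{\varphi_2(\tilde g)}\,\psN(u)\,dg\,du\\
 &=\int\sum_v\int_{N_1}\sprod{\ts(u)\ts(\varphi_1)v}{\ts(\varphi_2)v}\psN(u)\,du\,d\ts,
\end{align*}
where $v$ runs over an orthonormal basis of $\ts^{K_0}$. By Lemma \ref{lem: stable}, a single $N_1$ computes the stable integral
\eqref{eq: lambda} for all $\ts$. The sum over $v$ is then $\sprod{\hat C(\ts)}{\hat A(\ts)}$.

To treat general $A$, let $v\in\ts^{K_0}$ be a unit vector, $t\in T'$ and $\kappa\in K'$. As usual, $W_v(\tilde t\tilde\kappa)=0$ unless
$\abs{\alpha(t)}\ll_{K_0}1$ for all simple roots $\alpha$. For such $t$, the vector $\ts(\tilde t\tilde\kappa)v$ is fixed by an open subgroup
of $\bar B'$ that depends only on $K_0$. So Lemma \ref{lem: stable} provides $N_1$, depending only on $K_0$, for which
\begin{equation}\label{eq: Wbound}
 \abs{W_v(\tilde t\tilde\kappa)}^2\ll_{K_0}\int_{N_1}\Xi(t^{-1}ut)\,du\ll_{K_0}\delta_{B'}(t)(1+\log\norm t)^d.
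\end{equation}
The first inequality is the uniform bound for tempered matrix coefficients by Harish-Chandra's function $\Xi$ \cite{CHH}. The second holds because
$\Xi(u)(1+\log\norm u)^{-d}$ is integrable on $N'$ for large $d$ \cite[Proposition II.4.5]{Wal}. Since $t_1,\dots,t_n$ are bounded on the support of $W_v$,
\eqref{eq: decay} and \eqref{eq: Wbound} show that \eqref{eq: hat} converges absolutely and uniformly in $\ts$ and $v$. This bounds
$\hat A(\ts)$, and the formula follows by truncating $A$.
\end{proof}

\begin{lemma}\label{lem: limit}
As $s$ increases to $\frac12$, the integral of $\abs{\Gamma(s,\ts)}\,d\ts$ over the generic $\ts\ne\tp$ tends to $0$.
\end{lemma}

\begin{proof}
Put $\epsilon=\frac12-s$. By compactness, and after twisting the $\tau_j$, it suffices to integrate over a small neighborhood of $y=0$ in one
family \eqref{eq: family}, with $\ts_0=\theta(\sigma_0)$ generic. We allow $l=0$. For $1\le a\le k$ let $J_a=\{j:\tau_j\simeq\pi_a\}$. Let $r_a=1$ if
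$\pi_a$ is one of the factors of $\JS(\sigma_0)$, and $r_a=0$ otherwise.

For square-integrable $\tau$, the function $L(s,\tau\times\pi_a)$ is regular at $s=0$ unless $\tau\simeq\pi_a$, in which case it has a simple pole. The
denominator of $\Gamma(s,\ts)$ has a pole of order $k$ at $s=\frac12$. So Lemma \ref{lem: gamma} gives
\[
 \abs{\Gamma(s,\ts_y)}\ll\epsilon^k\abs{L(\epsilon,\Pi(\ts_y)\times\pi)}\ll\prod_{a=1}^k\Bigl(\epsilon^{1-r_a}\prod_{j\in J_a}\frac1{\epsilon^2+y_j^2}\Bigr).
\]
The Plancherel density is
\[
 \ll\prod_{a=1}^k\Bigl(\prod_{j\in J_a}y_j^{2r_a}\prod_{i,j\in J_a,\ i<j}(y_i-y_j)^2\Bigr).
\]
The first factors come from (a)--(c) of \S\ref{ss: temp}. The others come from the vanishing of the $\mu$-function of a general linear group at
$\pi_a\otimes\pi_a$.

The product of these two bounds factors over $a$, and different factors involve different variables. If $r_a=1$, the $a$-th factor is bounded.
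Suppose that $r_a=0$ and $J_a\ne\emptyset$, and let $j\in J_a$ minimize $\abs{y_j}$. Then $(y_i-y_j)^2\le4(\epsilon^2+y_i^2)$ for the other $i\in J_a$.
So the $a$-th factor is $\ll\sum_{j\in J_a}\epsilon/(\epsilon^2+y_j^2)$, and its integral is bounded. Finally, if $r_a=0$ and $J_a=\emptyset$, the
$a$-th factor is $\epsilon$.

Thus the integral is $O(\epsilon)$ unless every $\pi_a$ occurs among the factors of
$\tau_1\times\dots\times\tau_l\times\JS(\sigma_0)\times\tau_l^\vee\times\dots\times\tau_1^\vee$. In that case, comparing degrees, this representation is
$\pi$. The $\pi_a$ are self-dual and distinct, so $l=0$ and the family consists of $\tp$ alone.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: spectral}]
Let $f_s$ be the family through $f$, and put $A_s=A(f_s,\Phi)$ and $B_s=A(M(s)f_s,\Phi)$. For $0<s<\frac12$ both obey \eqref{eq: decay}, so for tempered
$\ts$ both zeta integrals in \eqref{eq: fe} converge absolutely. Let $C$ be as in Lemma \ref{lem: parseval}. That lemma and \eqref{eq: fe} give
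\[
 \int_{N'\bs G'}B_s\overline C=\int\Gamma(s,\ts)\sprod{\hat C(\ts)}{\hat A_s(\ts)}\,d\ts,
\]
where only generic $\ts$ contribute. Let $s\to\frac12$. The left-hand side is holomorphic at $\frac12$. The inner products on the right are uniformly
bounded, and continuous in $s$. By Lemma \ref{lem: limit}, only the mass at $\tp$ survives:
\[
 \int_{N'\bs G'}B\overline C=\deg\tp\cdot\Gamma(\tfrac12,\tp)\,\sprod{\hat C(\tp)}{\hat A(\tp)}
 =\deg\tp\cdot\Gamma(\tfrac12,\tp)\int_{N'\bs G'}\overline{W_{\hat A(\tp)}}\;\overline C.
\]
As $C$ is arbitrary, the proposition follows. This completes the proof of Theorem \ref{thm: Mp}.
\end{proof}

\section{Odd special orthogonal groups --- the generic case}\label{s: so}

\begin{theorem}\label{thm: so}
Let $\sigma$ be an irreducible generic square-integrable representation of the split group $\SO(2n+1)$, and write $\pi=\JS(\sigma)$ as in
\eqref{eq: pi}. Then
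\[
 (\deg\sigma)^{-1}=2^k\gamma(1,\pi,\Sym^2,\psi)=2^k\gamma^{\ari}(1,\pi,\Sym^2,\psi).
\]
\end{theorem}

\begin{proof}
By Gan--Ichino \cite[Theorem 15.1 and the remark after it]{GI}, the ratio $\deg\theta(\sigma)/\deg\sigma$ is independent of $\sigma$. Theorem \ref{thm: Mp}
therefore gives the formula up to a factor independent of $\sigma$. The formula is known for the Steinberg representation \cite{HII2}, so this
factor is $1$.
\end{proof}

\section{Odd special orthogonal groups --- the general case}\label{s: general}

Let $\SO(2n+1)^+$ be the split group and $\SO(2n+1)^-$ its non-split inner form. As in \cite[\S5]{ILM}, we now assume the local Langlands correspondence for
these groups, together with the endoscopic character relations (see \cite{Art} for the split group). Thus the square-integrable representations of the two
groups are partitioned into packets $\Pi_\phi=\Pi_\phi^+\sqcup\Pi_\phi^-$. These are indexed by the $L$-parameters $\phi$ with values in $\Sp_n(\C)$ whose
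centralizer $S_\phi$ is finite. The members of $\Pi_\phi^\pm$ correspond to the characters $\sprod\cdot\sigma$ of $S_\phi$ with $\sprod{-1}\sigma=\pm1$.

\begin{corollary}
Under this assumption, $(\deg\sigma)^{-1}=\abs{S_\phi}\gamma^{\ari}(1,\sigma,\Ad,\psi)$ for every $\sigma\in\Pi_\phi$.
\end{corollary}

\begin{proof}
By Shahidi's argument \cite[Corollary 9.10 and its proof]{Sh}, the character relations have two consequences. First,
$\sum_{\sigma\in\Pi_\phi^\pm}\sprod s\sigma\deg\sigma=0$ for $s\in S_\phi\setminus\{\pm1\}$, so the formal degree is constant on $\Pi_\phi^+$ and on
$\Pi_\phi^-$. Second, the sums of the formal degrees over $\Pi_\phi^+$ and over $\Pi_\phi^-$ have a ratio independent of $\phi$. The two Steinberg
representations show that this ratio is $1$ \cite{HII2}. As $\abs{\Pi_\phi^+}=\abs{\Pi_\phi^-}$, the formal degree is constant on $\Pi_\phi$.

It remains to treat the member $\sigma$ attached to the trivial character. By \cite[Proposition 8.3.2]{Art} and its proof, $\sigma$ is a local component of a
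globally generic cuspidal representation whose lift to $\GL_{2n}$ has parameter $\phi$ at that place. By \cite[Theorem E]{JS2}, $\JS(\sigma)$ therefore has
parameter $\phi$. Since $\abs{S_\phi}=2^k$ and the adjoint representation of $\Sp_n(\C)$ is $\Sym^2$, Theorem \ref{thm: so} gives the result.
\end{proof}

\end{document}
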